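\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Sine radicals, theta values, and class fields]{Sine radicals, Ramanujan's theta function, and the class fields of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's septic identity, as completed by Reb\'ak, expresses the quotient $\varphi(e^{-7\pi\sqrt7})/\varphi(e^{-\pi\sqrt7})$ as a sum of products of fractional powers of sines. We determine all real numbers in abelian extensions of imaginary quadratic fields that have such an expression, and we settle the question for every class invariant $G_n$ and every quotient $\varphi(e^{-n\pi})/\varphi(e^{-\pi})$. The underlying theorem is that a real cyclotomic number which generates the $m$th power of an ideal is a cyclotomic unit times an $m$th power in a larger cyclotomic field. We also show that the Hilbert class field of every abelian number field is obtained from roots of unity and radicals, of controlled order, of cyclotomic units and Gauss sums.
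\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's theta function and the Ramanujan--Weber class invariants are
\[
\varphi(q):=\sum_{i=-\infty}^{\infty}q^{i^2},\quad |q|<1,
\qquad
G_n:=2^{-1/4}e^{\pi\sqrt n/24}\prod_{i=0}^{\infty}\big(1+e^{-(2i+1)\pi\sqrt n}\big).
\]
For positive integers $d$ and $n$, the numbers $G_n$ and $\varphi(e^{-d\pi\sqrt n})/\varphi(e^{-\pi\sqrt n})$ are algebraic. The theory of complex multiplication shows that they can be written with nested radicals, and a large literature is devoted to finding good expressions; see \cite[Chapters~34 and~35]{BerndtV}. Ramanujan evaluated $\varphi(e^{-n\pi})/\varphi(e^{-\pi})$ for the odd integers $n=3,5,7,9,45$. Berndt and Chan \cite{BerndtChan} proved his values and added $n=13,27,63$, and Reb\'ak \cite{Rebak} added $n=21,35,49$.

In the same paper, Reb\'ak completed a fragment from the lost notebook \cite[p.~206]{Lost} to the identity
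\begin{equation}\label{septic}
\frac{\varphi(e^{-7\pi\sqrt7})}{\varphi(e^{-\pi\sqrt7})}
=7^{-3/4}\Bigg\{1+\bigg(\frac{\cos\frac{\pi}{7}}{2\cos^2\frac{2\pi}{7}}\bigg)^{2/7}
+\bigg(\frac{\cos\frac{2\pi}{7}}{2\cos^2\frac{3\pi}{7}}\bigg)^{2/7}
+\bigg(\frac{\cos\frac{3\pi}{7}}{2\cos^2\frac{\pi}{7}}\bigg)^{2/7}\Bigg\}.
\end{equation}
Analogues of Ramanujan's entry, with further evaluations, were found in degrees $3$ and $5$ by Berndt and Reb\'ak \cite{BerndtRebak}, and in degree $9$ by Kim and Reb\'ak \cite{KimRebak}.

The left side of \eqref{septic} belongs to the theory of elliptic functions, while the right side uses only circular functions and one layer of radicals. We ask when this is possible. Let $S$ be the multiplicative group generated by the numbers $2\sin\pi a$, with $a$ rational and $0<a<1$. We call a real number a \emph{sum of sine radicals} if it is a finite sum
\[
\pm s_1^{b_1}\pm\dots\pm s_r^{b_r},\qquad s_i\in S,\quad b_i\in\Q,
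\]
where the positive values of the powers are taken.

The question leads to the Kummer theory of the field $A$ generated by all roots of unity. We prove the following.
\begin{enumerate}
\item If a real number $x$ in a cyclotomic field generates the $m$th power of an ideal, then $x=cy^m$, where $c$ is a cyclotomic unit and $y\in A$. For nonreal $x$, the same holds with $x^2$ and $2m$ in place of $x$ and $m$, if Gauss sums are allowed in $c$ (Theorem~\ref{thm:main}).
\item Every unramified abelian extension of exponent $m$ of an abelian number field is generated over $A$ by $2m$th roots of products of cyclotomic units and Gauss sums (Theorem~\ref{thm:hilbert}).
\item Let $k$ be an imaginary quadratic field with $w$ roots of unity. A real number $\alpha\in k^{\ab}$ is a sum of sine radicals if and only if the tame ramification index in $k(\alpha)$ of each inert prime $p$ divides $w(p-1)$ (Theorem~\ref{thm:quadratic}).
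\item The invariant $G_n$ is a sum of sine radicals if and only if $p+1$ divides $2w$ for every prime $p\mid 2n$ that is inert in $k=\Q(\sqrt{-n})$ (Theorem~\ref{thm:G}). In \eqref{septic}, the number $7$ can be replaced by any square-free $n\not\equiv3\pmod 8$, and the quotient remains a sum of sine radicals (Theorem~\ref{thm:family}). For $\varphi^2(e^{-n\pi})/\varphi^2(e^{-\pi})$, the exact condition is that $n$ has no prime factor $p\equiv3\pmod4$ other than $3$ and $7$ (Theorem~\ref{thm:R}).
\end{enumerate}

For units of $\Q(e^{2\pi i/p})$ and $m=p$, Vandiver's conjecture asserts that the first statement holds without enlarging the field. Our theorem has no such restriction on $x$ or $m$, but it does enlarge the field, by means of an auxiliary prime supplied by Chebotarev's theorem. For this reason we obtain the shape of the evaluations, and not a single closed formula for all of them.

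The closest earlier results are the following. Kurihara \cite{Kurihara} proved that the maximal real subfield of $A$ has trivial class group; see also Gras \cite{Gras97}. Since cyclotomic units have finite index in the units, it follows that $x^{1/m}$ in the first statement is an element of $A$ times \emph{some} radical of a cyclotomic unit. This gives no control on the order of the radical. We show that the order $m$ suffices, and we recover the triviality of the class group as a consequence. For $m=2$, Anderson \cite{Anderson} found explicit products of sines for the classes that are fixed by $\Gal(A/\Q)$. For real quadratic base fields, Yalkinoglu \cite{Yalkinoglu} has recently constructed Kummer generators of class fields from Fermat curves and Jacobi sums.

Our proof combines the Ferrero--Washington theorem \cite{FW} with Thaine's construction \cite{Thaine}. Its last step uses a device familiar from the study of capitulation \cite{Gras22}: the norm of a large cyclic $\ell$-group annihilates every sufficiently small module of $\ell$-power order.

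Section~\ref{sec:prelim} collects the results that we quote. Most of the work is the choice of the auxiliary prime in Section~\ref{sec:prime}. The main theorem is proved in Section~\ref{sec:main} and applied to class fields in Section~\ref{sec:fields}. Sections~\ref{sec:G} and~\ref{sec:theta} return to Ramanujan's values.

\section{Preliminaries}\label{sec:prelim}

All number fields are subfields of $\mathbb C$. We write $\zeta_M:=e^{2\pi i/M}$, and $\iota$ denotes complex conjugation. Let $C\subset A^\times$ be the group of \emph{cyclotomic units}, that is, the units in the group generated by the roots of unity and the numbers $1-\zeta_M^a\neq0$. Let $\Gs\subset A^\times$ be generated by the roots of unity and the Gauss sums $\sum_{t=1}^{r-1}\chi(t)\zeta_r^t$, where $\chi$ is a nontrivial character modulo a prime $r$. Both groups are stable under $\Gal(A/\Q)$. We write $A^{\times m}$ for the group of $m$th powers in $A^\times$.

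A valuation $v$ of $\overline{\Q}$ above a prime $p$ is normalized by $v(p)=1$. Then
\[
v(A^\times)=V_p:=\frac1{p-1}\,\Z\Big[\frac1p\Big].
\]

\begin{lemma}\label{lem:S}
\emph{(i)} For $s\in S$, the value $v(s)$ is the same for all $v$ above $p$. Every element of $V_p$ is the value of some $s\in S$ that is a unit away from $p$.

\emph{(ii)} A real number is a sum of sine radicals if and only if it lies in $A(S^{1/n})$ for some $n$.
\end{lemma}

\begin{proof}
The number $2\sin\pi a$ is a root of unity times $1-e^{2\pi ia}$. It is a unit unless the denominator of $a$ is a prime power $p^i$. In that case it is a unit away from $p$, and its value is $1/((p-1)p^{i-1})$ at every $v$ above $p$. This proves (i).

An element of $A(S^{1/n})$ is a rational linear combination of numbers $\zeta_M^as^{1/n}$, and we take real parts. A nonzero cosine of a rational multiple of $\pi$ lies in $\pm S$. So does a nonzero rational number, because $p=\prod_{a=1}^{p-1}2\sin(\pi a/p)$. This proves one implication in (ii), and the other is clear.
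\end{proof}

For $K=\Q(\zeta_M)$, let $h_K$ be the class number and $E_K$ the group of units. Let $C_K$ be the group of units in the group generated by $\pm\zeta_M$ and the numbers $1-\zeta_M^a\ne0$.

\begin{lemma}[Sinnott, Stickelberger]\label{lem:sinnott}
Let $4\mid M$, $K=\Q(\zeta_M)$, and $G=\Gal(K/\Q)$. There is an ideal $\mathrm{St}^-\subset(1-\iota)\Z[G]$ with the following properties.

\emph{(i)} The indices $[E_K:C_K]$ and $[(1-\iota)\Z[G]:\mathrm{St}^-]$ divide $2^bh_K$, where $b$ depends only on the number of distinct prime factors of $M$.

\emph{(ii)} If $\fr$ is a prime of $K$ above a prime $r\equiv1\pmod M$, and $\theta\in\mathrm{St}^-$, then $\fr^\theta$ has a generator in $K^\times\cap\Gs$.
\end{lemma}

\begin{proof}
Let $\sigma_t\colon\zeta_M\mapsto\zeta_M^t$, and let $\langle\cdot\rangle$ denote the fractional part. We take for $\mathrm{St}^-$ the set of elements of $(1-\iota)\Z[G]$ of the form $\sum_an_a\sum_t\langle at/M\rangle\sigma_t^{-1}$, with $n_a\in\Z$. Part (i) follows from the two index formulas of Sinnott \cite{Sinnott}. By Stickelberger's factorization \cite[\S6.2]{Washington}, $\fr^\theta$ is generated by the corresponding product of Gauss sums. This product lies in $K$, since the integrality of $\theta$ forces $\sum an_a\equiv0\pmod M$.
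\end{proof}

\begin{lemma}[Iwasawa, Ferrero--Washington]\label{lem:FW}
Let $\ell$ be a prime, and let $f$ be divisible by $4$ and by $\ell$. The exponent of $\ell$ in the class number of $\Q(\zeta_{f\ell^n})$ is $O(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For large $n$ this exponent has the form $\mu\ell^n+\lambda n+\mathrm{const}$ \cite[Theorem~13.13]{Washington}, and $\mu=0$ for every $\ell$, including $\ell=2$ \cite{FW}.
\end{proof}

The last lemma is needed only in Sections~\ref{sec:G} and~\ref{sec:theta}.

\begin{lemma}[Shimura reciprocity]\label{lem:shimura}
Let $\tau$ be a point of the upper half-plane in an imaginary quadratic field $k$. Let $\mathcal O$ be the ring of multipliers of $\Z\tau+\Z$, and let $c$ be its conductor. Let $h$ be a modular function of level $Q$ with rational Fourier coefficients, finite at $\tau$. Then $h(\tau)\in k^{\ab}$.

Let $u\in(\mathcal O\otimes\Z_p)^\times$ have matrix $U$ on the basis $\tau,1$. Choose $B\in\mathrm{SL}_2(\Z)$ congruent to $\operatorname{diag}(1,\det U)^{-1}U$ modulo the $p$-part of $Q$, and to the identity modulo the rest of $Q$. Then the Artin symbol of $u^{-1}$ maps $h(\tau)$ to $h(B\tau)$. In particular, $k(h(\tau))/k$ is unramified at the primes not dividing $cQ$.
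\end{lemma}

\begin{proof}
See \cite[Chapters~10 and~11]{Lang}.
\end{proof}

\section{The auxiliary prime}\label{sec:prime}

In this section we fix a prime power $m=\ell^\nu>1$ and a multiple $f$ of $12m$. For $n\ge1$, put
\[
N:=\ell^n,\quad M:=fN,\quad \zeta:=\zeta_M,\quad K:=\Q(\zeta),\quad G:=\Gal(K/\Q),\quad G^+:=G/\langle\iota\rangle.
\]
The group $\Gamma:=\Gal(K/\Q(\zeta_f))$ is cyclic of order $N$, generated by $\gamma\colon\zeta\mapsto\zeta^{1+f}$. Put
\[
X:=\gamma-1,\qquad d:=\tfrac12[\Q(\zeta_f):\Q],\qquad \Lambda:=\F_\ell[G^+].
\]
The ring $\Lambda$ is free of rank $d$ over $\F_\ell[\Gamma]=\F_\ell[X]/(X^N)$. For fractional ideals of $K$, we write $\fa\equiv\fb$ if $\fa\fb^{-1}$ is the $m$th power of an ideal. Implied constants depend only on $f$ and $m$.

The operator $X$ is nilpotent on every $\Z[\Gamma]$-module of $\ell$-power order. Hence
\begin{equation}\label{nilp}
\text{a $\Z[\Gamma]$-module of order $\ell^i$ is annihilated by $X^i$.}
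\end{equation}
By Lemmas~\ref{lem:sinnott} and~\ref{lem:FW}, there is a positive integer $j=O(n)$ such that the $\ell$-parts of $h_K$ and of the two indices in Lemma~\ref{lem:sinnott}(i) are at most $\ell^j$.

\begin{lemma}\label{lem:selmer}
If $u\in K^\times$ and $(u)\equiv(1)$, then $u^{X^{2j}}\in C_KK^{\times m}$.
\end{lemma}

\begin{proof}
The group of these $u$, taken modulo $C_KK^{\times m}$, is an extension of the $m$-torsion of the class group by $E_K/C_KE_K^m$. Its order divides $\ell^{2j}$, and \eqref{nilp} applies.
\end{proof}

We shall work with the single cyclotomic unit
\[
\delta:=\frac{1-\zeta^{1+f}}{(1-\zeta)^{1+f}}=(1-\zeta)^{X-f}.
\]
It is real, because $\bar\delta/\delta=(-\zeta^{-1})^{X-f}=1$. Let $W\subset K^\times/K^{\times\ell}$ be the $\Lambda$-module generated by $\delta$, and let $I\subset\Lambda$ be its annihilator.

\begin{lemma}\label{lem:dim}
We have $\dim_{\F_\ell}I=O(n)$.
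\end{lemma}

\begin{proof}
Let $Y\subset K^\times/K^{\times\ell}$ be generated by $\zeta$ and all $1-\zeta^a\ne0$. The space $E_K/E_K^\ell$ has dimension $dN$ and embeds in $K^\times/K^{\times\ell}$. Since $Y$ contains the image of $C_K$, we have $\dim Y\ge dN-j$. As $\dim I=dN-\dim W$, it suffices to prove that $\dim Y/W=O(1)$.

Write $M=f_0L$, where $L$ is a power of $\ell$ and $\ell\nmid f_0$. For $e\mid f_0$ and $\ell\le\ell^i\le L$, the number $1-\zeta_{e\ell^i}$ is a product of conjugates of $\xi_e:=1-\zeta_{eL}$. So $Y$ is generated over $\F_\ell[G]$ by $\zeta$, the numbers $1-\zeta_e\neq0$, and the numbers $\xi_e$, with $e\mid f_0$. Thus $Y$ has $O(1)$ generators over $\F_\ell[\Gamma]$, and it remains to find $b=O(1)$ such that $X^b$ maps each of the listed elements into $W$.

The elements $\zeta$ and $1-\zeta_e$ are annihilated by $X$ in $K^\times/K^{\times\ell}$. Next, the norm of $1-\zeta$ from $K$ to $\Q(\zeta_{eL})$ is a conjugate of
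\[
\xi_e^{\prod_p(1-\sigma_p^{-1})},
\]
where $p$ runs over the primes dividing $f_0$ but not $e$, and $\sigma_p$ is the Frobenius automorphism of $\Q(\zeta_{eL})$. Fix such a $p$, and let $\ell^s$ be the $\ell$-part of $p^{2d}-1$, which is independent of $n$. Both $p^{2d}$ and $1+f$ are congruent to $1$ modulo $e$ and modulo the $\ell$-part of $f$. Moreover, $p^{2d}$ topologically generates $1+\ell^s\Z_\ell$. Hence $\gamma^{\ell^s}$ acts on $\Q(\zeta_{eL})$ as a power of $\sigma_p$. It follows that, modulo $\ell$, the operator $X^{\ell^s}\equiv\gamma^{\ell^s}-1$ acts there as a multiple of $1-\sigma_p^{-1}$.

A bounded power of $X$ therefore maps $\xi_e$ into the module generated by $1-\zeta$. One more factor $X$ maps this module into $W$.
\end{proof}

By \eqref{nilp}, we may increase $j$, keeping $j=O(n)$, so that
\begin{equation}\label{XI}
X^jI=0.
\end{equation}

Let $r\equiv1\pmod M$ be a prime, let $g$ be a primitive root modulo $r$, and let $\fr$ be a prime of $K$ above $r$. For a unit $u$ of $K$, define $\ind_\fr(u)\in\Z/m\Z$ as the class of an exponent $e$ with $u\equiv g^e\pmod\fr$. Put
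\[
\Theta_\fr:=\sum_{\sigma\in G^+}\ind_\fr(\sigma^{-1}\delta)\,\sigma\in(\Z/m\Z)[G^+].
\]
The next lemma is Thaine's construction \cite{Thaine}. We include the proof, since we need to know the class of $\kappa$ in $A^\times/A^{\times m}$ as well as its ideal.

\begin{lemma}\label{lem:thaine}
There is a $\kappa\in K^\times\cap CA^{\times m}$ such that $(\kappa)\equiv\fr^{(1+\iota)\Theta_\fr}$.
\end{lemma}

\begin{proof}
Let $\rho\colon\zeta_r\mapsto\zeta_r^g$ generate $\Gal(K(\zeta_r)/K)$, and put
\[
\epsilon:=\frac{1-\zeta^{1+f}\zeta_r}{(1-\zeta\zeta_r)^{1+f}}\in C.
\]
For $a$ prime to $M$, the norm of $1-\zeta^a\zeta_r$ to $K$ is $(1-\zeta^{ar})/(1-\zeta^a)=1$. By Hilbert's Theorem~90, $\epsilon=\beta^{\rho-1}$ for some $\beta\in K(\zeta_r)^\times$. Let $\kappa$ be the norm of $\beta$ to $K$. Each $\beta^{\rho^i-1}$ is a product of conjugates of $\epsilon$, so $\kappa\in\beta^{r-1}C\subset CA^{\times m}$.

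The ideal $(\beta)$ is fixed by $\rho$, and $K(\zeta_r)/K$ is unramified outside $r$. Hence the order of $\kappa$ at each prime not above $r$ is divisible by $r-1$.

For $\sigma\in G$, the prime $\sigma\fr$ is totally ramified in $K(\zeta_r)$, and $1-\zeta_r$ is a uniformizer at the prime $\mathfrak R$ above it. Let $e$ be the order of $\beta$ at $\mathfrak R$, which is also the order of $\kappa$ at $\sigma\fr$. Since $\rho$ acts trivially on the residue field and $(1-\zeta_r)^{\rho-1}\equiv g$, we have
\[
\delta\equiv\epsilon=\beta^{\rho-1}\equiv g^e\pmod{\mathfrak R}.
\]
Thus $e\equiv\ind_\fr(\sigma^{-1}\delta)\pmod m$. As $\delta$ is real, this value is the same for $\sigma$ and $\iota\sigma$.
\end{proof}

We now show that, up to $m$th powers, every ideal class contains a prime for which $\Theta_\fr$ divides a small power of $X$. Put
\[
J:=\nu d(2j+d)=O(n).
\]

\begin{lemma}\label{lem:prime}
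For every fractional ideal $\fa$ of $K$, there are a prime $\fr$ of $K$ and elements $b\in K^\times$, $\kappa_+\in K^\times\cap CA^{\times m}$, and $\kappa_-\in K^\times\cap\Gs$ such that
\[
\fa\equiv(b)\fr,\qquad (\kappa_+)\equiv\fr^{(1+\iota)X^J},\qquad (\kappa_-)\equiv\fr^{(1-\iota)X^J}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the maximal unramified abelian extension of $K$ of exponent dividing $m$, and let $H':=K(W^{1/\ell})$. By Kummer theory, after a choice of a primitive $\ell$th root of unity, $\Gal(H'/K)$ is the space of linear forms $\lambda\colon W\to\F_\ell$. To such a form we attach
\[
\theta(\lambda):=\sum_{\sigma\in G^+}\lambda(\sigma^{-1}\delta)\,\sigma\in\Lambda.
\]
Both $H$ and $H'$ are Galois over $\Q$, and $[H:K]\le\ell^j$. Hence $H\cap H'=K(W_0^{1/\ell})$ for a submodule $W_0\subset W$ of dimension at most $j$. By \eqref{nilp}, $X^j$ annihilates $W_0$. Choose a form $\lambda$ that agrees on $H\cap H'$ with the Artin symbol of $\fa$.

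For $t\ge2j$ and $\alpha\in\Lambda$, let $\lambda_t(\delta^\alpha)$ be the coefficient of the identity of $G^+$ in $\alpha X^t$. By \eqref{XI}, this defines a linear form on $W$, and $\theta(\lambda_t)=X^t$. If $\delta^\alpha\in W_0$, then $\alpha X^j\in I$, and so $\alpha X^{2j}=0$. Thus $\lambda_t$ vanishes on $W_0$. Consequently $\lambda+\lambda_t$ also agrees on $H\cap H'$ with the Artin symbol of $\fa$.

Next we choose $t$. Multiplication by $\theta(\lambda)$ on $\Lambda$ is given by a $d\times d$ matrix over $\F_\ell[X]/(X^N)$. Lift it to a matrix $P$ over $\F_\ell[[X]]$. There is an integer $t$, with $2j\le t\le2j+d$, that differs from the $X$-adic orders of all $d$ eigenvalues of $P$. Every eigenvalue of $P+X^t$ then has order at most $t$, so $\det(P+X^t)$ divides $X^{dt}$. Multiplying by the adjugate matrix, we find that
\begin{equation}\label{divides}
X^{dt}\in\big(\theta(\lambda)+X^t\big)\Lambda.
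\end{equation}

By Chebotarev's theorem, there is a prime $\fr\nmid M$ of $K$, of degree one, whose Frobenius element is the Artin symbol of $\fa$ on $H$ and is $\lambda+\lambda_t$ on $H'$. The prime $r$ below it is congruent to $1$ modulo $M$. The condition on $H$ gives $\fa\equiv(b)\fr$ for some $b$. For a unit $u$, the Frobenius element multiplies $u^{1/\ell}$ by the root of unity congruent to $u^{(r-1)/\ell}$. So the condition on $H'$ shows that $\Theta_\fr$ is congruent modulo $\ell$ to a nonzero scalar multiple of $\theta(\lambda)+X^t$.

By \eqref{divides}, $X^{dt}$ lies in the ideal $(\Theta_\fr,\ell)$ of $(\Z/m\Z)[G^+]$. Taking the $\nu$th power, we see that $\Theta_\fr$ divides $X^J$. We obtain $\kappa_+$ by applying a suitable element of $\Z[G]$ to the number $\kappa$ of Lemma~\ref{lem:thaine}.

Finally, the quotient of $(1-\iota)\Z[G]$ by $\mathrm{St}^-+m(1-\iota)\Z[G]$ has order dividing $\ell^j$. By \eqref{nilp}, $(1-\iota)X^J$ is congruent modulo $m$ to an element of $\mathrm{St}^-$, and Lemma~\ref{lem:sinnott}(ii) gives $\kappa_-$.
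\end{proof}

\section{The radicands}\label{sec:main}

We consider numbers $x\in A^\times$ such that
\begin{equation}\label{hyp}
v(x)\in mV_p\quad\text{for every prime $p$ and every $v$ above $p$.}
\end{equation}
Equivalently, $x$ generates the $m$th power of a fractional ideal in some cyclotomic field. We first write such a number, up to an $m$th power, as a norm from $K$. Let $\Sigma:=\sum_{\sigma\in\Gamma}\sigma$.

\begin{lemma}\label{lem:norm}
Let $m=\ell^\nu>1$, and let $x$ satisfy \eqref{hyp}. There is a multiple $f$ of $12m$ with the following property. For every $n\geq1$, in the notation of Section~\ref{sec:prime}, there are $y,z\in K^\times$ and a fractional ideal $\fa$ of $K$ such that
\[
xz^m=y^\Sigma\qquad\text{and}\qquad(y)\equiv\fa^X.
\]
If $x$ is real, they can be chosen so that $xz^m=y^\Sigma$ and $(y)\equiv\fa^{(1+\iota)X}$.
\end{lemma}

\begin{proof}
Choose a multiple $f'$ of $12m$ such that $x$ lies in $\Q(\zeta_{f'})$ and generates the $m$th power of an ideal there. Let $e:=[\Q(\zeta_{f'}):\Q]$, and let $f$ be the least common multiple of $f'$ and $\ell^{2me}-1$. Let $F'\subset F\subset F_n$ be the fields $\Q(\zeta_{f'})\subset\Q(\zeta_f)\subset K$, or their maximal real subfields if $x$ is real.

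These three cyclotomic fields are unramified over their real subfields at all finite primes \cite[Proposition~2.15]{Washington}. So in both cases $(x)$ is the $m$th power of an ideal of $F$. The extension $F_n/F$ is cyclic with group $\Gamma$, totally ramified above $\ell$, unramified at the other finite primes, and split at infinity.

We claim that, as an idele of $F$,
\begin{equation}\label{idele}
x=\mathbf a^m\Nm(\mathbf b),
\end{equation}
where $\mathbf a$ is an idele of $F$, and $\mathbf b$ is an idele of $F_n$ that is a unit at every finite prime. There is no condition at infinity. At a finite prime $\fp$, the number $x$ is an $m$th power times a local unit. If $\fp\nmid\ell$, this unit is the norm of a unit.

Let $\fp\mid\ell$. The residue degree of $\ell$ is a multiple of $me$ in $F$ and a divisor of $e$ in $F'$. Hence the local degree of $F/F'$ at $\fp$ is divisible by $m$. Now $x\in F'$, and $F_n$ is the compositum of $F$ with a cyclic extension of $F'$ of degree $N$. By the norm compatibility of the local reciprocity map, the symbol of $x$ at $\fp$ is an $m$th power in $\Gamma$. The local units map onto $\Gamma$, and the kernel consists of the norms of units. This proves \eqref{idele}.

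Fix $\fp\mid\ell$. Since the units at $\fp$ map onto $\Gamma$, Artin reciprocity gives $\mathbf a=z^{-1}u\Nm(\mathbf a')$, where $z\in F^\times$, $u$ is a unit at $\fp$, and $\mathbf a'$ is an idele of $F_n$. Then
\[
xz^m=u^m\Nm\big((\mathbf a')^m\mathbf b\big).
\]
By reciprocity again, $u^m$ has trivial symbol, so it is the norm of a local unit. Thus $xz^m$ is the norm of an idele whose ideal is an $m$th power $\fb^m$. By Hasse's norm theorem, $xz^m=y^\Sigma$ with $y\in F_n^\times$. The ideal $(y)\fb^{-m}$ has norm $(1)$, so its exponents have sum zero on each $\Gamma$-orbit of primes. It is therefore $\fa^X$ for an ideal $\fa$ of $F_n$.

Suppose that $x$ is real. The norm map from the class group of $K$ to that of $F_n$ is surjective \cite[Theorem~10.1]{Washington}. Hence $\fa=(b)\mathfrak A^{1+\iota}$ in $K$, for some $b\in K^\times$ and some ideal $\mathfrak A$. We replace $\fa$ by $\mathfrak A$ and $y$ by $y/b^X$, which leaves $y^\Sigma$ unchanged.
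\end{proof}

\begin{theorem}\label{thm:main}
Let $m$ be a positive integer, and let $x\in A^\times$ generate the $m$th power of a fractional ideal in some cyclotomic field.

\emph{(i)} If $x$ is real, then $x\in CA^{\times m}$.

\emph{(ii)} In every case, $x^2\in C\Gs A^{\times 2m}$. If $m$ is odd, then $x\in C\Gs A^{\times m}$.
\end{theorem}

\begin{proof}
We first prove (i), together with the statement that, for every $x$ satisfying \eqref{hyp},
\begin{equation}\label{minus}
x/\bar x\in C\Gs A^{\times m}.
\end{equation}
For a subgroup $U\subset A^\times$ and coprime $m_1,m_2$, we have $UA^{\times m_1}\cap UA^{\times m_2}=UA^{\times m_1m_2}$. So we may assume that $m=\ell^\nu>1$.

Take $f$ from Lemma~\ref{lem:norm}. Since $J+2j=O(n)$, we can fix $n$ so large that $N/m\ge J+2j$. We have $\Sigma=\sum_{i=1}^N\binom Ni X^{i-1}$, and $\binom Ni=\frac Ni\binom{N-1}{i-1}$ is divisible by $m$ for $1\le i\le N/m$. Therefore
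\begin{equation}\label{sigma}
\Sigma\in X^{J+2j}\,\Z[\Gamma]+m\,\Z[\Gamma].
\end{equation}
Take $y,z,\fa$ from Lemma~\ref{lem:norm}, and apply Lemma~\ref{lem:prime} to $\fa$.

Let $x$ be real. After dividing $y$ by $b^{(1+\iota)X}$, we have $xz^m=y^\Sigma$ and $(y)\equiv\fr^{(1+\iota)X}$. The number $y^{X^{J-1}}/\kappa_+$ then generates the $m$th power of an ideal. By Lemma~\ref{lem:selmer},
\[
y^{X^{J-1+2j}}\in CA^{\times m}.
\]
The group $K^\times\cap CA^{\times m}$ is stable under $G$. So \eqref{sigma} gives $xz^m=y^\Sigma\in CA^{\times m}$, which is (i).

For general $x$, we divide $y$ by $b^X$, so that $(y)\equiv\fr^X$. Now $y^{(1-\iota)X^{J-1}}/\kappa_-$ generates the $m$th power of an ideal. In the same way, we obtain $(xz^m)^{1-\iota}\in C\Gs A^{\times m}$, which is \eqref{minus}.

We return to arbitrary $m$. By (i) and \eqref{minus},
\begin{equation}\label{square}
x^2=(x\bar x)(x/\bar x)\in C\Gs A^{\times m}.
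\end{equation}
This gives the assertion for odd $m$. Finally, write $(x)=\mathfrak d^m$ in a cyclotomic field, and choose $z$ in that field so that $z^{-1}\mathfrak d$ is prime to the conductor. Then all values $v(xz^{-m})$ lie in $m\Z$. Since $\Z\subset2V_p$ for every $p$, the number $xz^{-m}$ satisfies \eqref{hyp} with $2m$ in place of $m$. Applying \eqref{square} to it, we find that $x^2\in C\Gs A^{\times2m}$.
\end{proof}

Every unit of $A$ is a root of unity times a real unit. So Theorem~\ref{thm:main}(i) shows that \emph{the group of units of $A$ modulo the cyclotomic units is divisible}. Note also that if $x=cy^m$ is real and $c\in C$, then $\bar y/y$ is a root of unity. Hence
\begin{equation}\label{positive}
|x|=|c|\,|y|^m,\qquad |c|\in S,\qquad |y|\in A.
\end{equation}
In particular, if $\mathfrak d$ is an ideal of a real abelian field and $\mathfrak d^m=(x)$, then $|y|$ is a real generator of $\mathfrak d$. This is the result of Kurihara quoted in the introduction.

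\section{The class fields}\label{sec:fields}

By the Kronecker--Weber theorem, every abelian number field lies in $A$. Theorem~\ref{thm:main} supplies radicands for its Hilbert class field.

\begin{theorem}\label{thm:hilbert}
Let $F$ be an abelian number field, and let $L/F$ be a finite abelian extension of exponent $m$, unramified at all finite primes. Then $LA=A(\beta_1,\dots,\beta_s)$, where $\beta_i^{2m}\in C\Gs$ for each $i$. If $m$ is odd, the $\beta_i$ can be chosen with $\beta_i^m\in C\Gs$.
\end{theorem}

\begin{proof}
Let $F_1$ be a cyclotomic field containing $F$ and $\zeta_m$. Then $LF_1/F_1$ is an unramified Kummer extension. It is generated by numbers $x_i^{1/m}$, where each $(x_i)$ is the $m$th power of an ideal of $F_1$. By Theorem~\ref{thm:main}(ii), $x_i^2\in C\Gs\,y_i^{2m}$ for some $y_i\in A^\times$, and we take $\beta_i:=x_i^{1/m}/y_i$. For odd $m$ we use $x_i\in C\Gs\,y_i^m$ instead.
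\end{proof}

Over an imaginary quadratic field the Gauss sums are not needed, and we can say exactly how much ramification is allowed.

\begin{theorem}\label{thm:quadratic}
Let $k$ be an imaginary quadratic field with $w$ roots of unity, and let $\alpha\in k^{\ab}$ be real. Let $e_p$ be the prime-to-$p$ part of the ramification index of $p$ in the Galois extension $k(\alpha)/\Q$. Then $\alpha$ is a sum of sine radicals if and only if
\begin{equation}\label{criterion}
e_p\mid w(p-1)\quad\text{for every prime $p$ that is inert in $k$.}
\end{equation}
In that case, let $D$ be the order and $m$ the exponent of $\Gal(A(\alpha)/A)$. Then
\begin{equation}\label{shape}
\alpha=a_1s_1^{1/m}+\dots+a_Ds_D^{1/m},\qquad a_i\in A\cap\mathbb R,\quad s_i\in S.
\end{equation}
\end{theorem}

\begin{proof}
Let $L:=A(\alpha)$, and let $\varepsilon$ be the quadratic character of $\Gal(k^{\ab}/\Q)$ that corresponds to $k$. The group $\Gal(k^{\ab}/A)$ is the commutator subgroup of $\Gal(k^{\ab}/\Q)$. It consists of the elements $\sigma\iota\sigma^{-1}\iota$, with $\sigma\in\Gal(k^{\ab}/k)$, and these are inverted by $\iota$. Hence $L/\Q$ is Galois, and
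\[
\rho\sigma\rho^{-1}=\sigma^{\varepsilon(\rho)},\qquad \rho\in\Gal(L/\Q),\quad\sigma\in\Gal(L/A).
\]

As a vector space over $A$, the field $L$ is the direct sum of the $D$ lines
\[
L_\chi:=\{\beta\in L:\sigma\beta=\chi(\sigma)\beta\text{ for all }\sigma\in\Gal(L/A)\},
\]
where $\chi$ runs over the characters of $\Gal(L/A)$. Let $a(\rho)\in(\Z/m\Z)^\times$ be the product of $\varepsilon(\rho)$ and the exponent by which $\rho$ acts on $\zeta_m$. Then $\rho L_\chi=L_{\chi^{a(\rho)}}$. Since $a(\iota)=1$, each $L_\chi$ is stable under $\iota$, and so it contains a positive real number $\beta_\chi$. We have $\beta_\chi^m\in A$, and
\begin{equation}\label{expansion}
\alpha=\sum_\chi a_\chi\beta_\chi,\qquad a_\chi\in A\cap\mathbb R.
\end{equation}

We claim that, for every prime $p$, the following are equivalent:
\begin{enumerate}
\item[(a)] $e_p\mid w(p-1)$;
\item[(b)] $w\,v(\beta_\chi)\in V_p$ for every $\chi$ and every $v$ above $p$;
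\item[(c)] for every $\chi$, the class of $v(\beta_\chi)$ in $\Q/V_p$ is the same for all $v$ above $p$.
\end{enumerate}

Let $e':=\operatorname{lcm}(e_p,p-1)/(p-1)$, so that (a) means $e'\mid w$. Tame inertia groups are cyclic, and $L$ is the compositum of $A$ and $k(\alpha)$. Hence $v(L^\times)=e'^{-1}V_p$, and the prime-to-$p$ part of the inertia group of $v$ in $L/A$ is cyclic of order $e'$. Thus (a) implies (b). If (b) holds, then $\beta_\chi^w$ is an element of $A$ times a $v$-adic unit. For $\sigma$ in the inertia group, the root of unity $\chi(\sigma)^w$ is then congruent to $1$ at $v$, so its order is a power of $p$. This holds for all $\chi$, and therefore $e'\mid w$.

Next, let $t$ be the order of $v(\beta_\chi)$ in $\Q/V_p$, which is a divisor of $m$. The valuations of $L$ above $p$ are the $v\circ\rho$, and
\[
v(\rho\beta_\chi)\equiv a(\rho)\,v(\beta_\chi)\pmod{V_p}.
\]
These classes all agree if and only if $a(\rho)\equiv1\pmod t$ for every $\rho$. This means that $\zeta_t\in k$, that is, $t\mid w$. So (b) and (c) are equivalent, and the claim is proved.

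If $p$ is not inert, the primes of $k$ above it have residue field $\F_p$. By class field theory $e_p\mid2(p-1)$, so (a) is automatic. Thus \eqref{criterion} holds if and only if (c) holds for all $p$.

Suppose that $\alpha$ is a sum of sine radicals. Then $L\subset A(S^{1/n})$ for some multiple $n$ of $m$. By Kummer theory, $\beta_\chi^n\in SA^{\times n}$, and Lemma~\ref{lem:S}(i) gives (c).

Conversely, assume (c) for all $p$. By Lemma~\ref{lem:S}(i), there is an $s\in S$ such that the positive number $x:=\beta_\chi^m/s$ satisfies \eqref{hyp}. By Theorem~\ref{thm:main}(i) and \eqref{positive}, $\beta_\chi=|y|\,(s|c|)^{1/m}$. Substituting in \eqref{expansion}, we obtain \eqref{shape}. By Lemma~\ref{lem:S}(ii), $\alpha$ is a sum of sine radicals.
\end{proof}

For example, the $j$-invariant of the ring of integers of \emph{any} imaginary quadratic field is a sum of sine radicals. For it, $D$ and $m$ in \eqref{shape} are the order and the exponent of the group of squares in the class group.

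We restate \eqref{criterion} for later use. Let $p$ be inert. The Artin map sends the $(p^2-1)$th roots of unity in the completion $k_p$ onto the prime-to-$p$ part of the inertia group of $p$ in $k^{\ab}/k$. Let $T_p$ be the image of their $w(p-1)$th powers, that is, of the roots of unity of order dividing $(p+1)/\gcd(p+1,w)$. Then \eqref{criterion} says that
\begin{equation}\label{Tp}
T_p\text{ fixes }\alpha\text{ for every inert prime }p.
\end{equation}
The group $T_p$ has order prime to $p$ and acts trivially on $A$.

\section{The class invariants $G_n$}\label{sec:G}

From now on, $j$ denotes the modular invariant. We recall from \cite[Theorems~7.24 and~11.1]{Cox} that the $j$-invariant of the order of conductor $c$ in $k$ generates the ring class field of conductor $c$. In this field, an inert prime $p\mid c$ has
\begin{equation}\label{ring}
e_p=\begin{cases}2(p+1)/w,&\text{if $c$ is a power of $p$,}\\ p+1,&\text{otherwise.}\end{cases}
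\end{equation}

\begin{theorem}\label{thm:G}
Let $n$ be a positive integer, and let $w$ be the number of roots of unity in $k=\Q(\sqrt{-n})$. Then $G_n$ is a sum of sine radicals if and only if $p+1$ divides $2w$ for every prime $p\mid2n$ that is inert in $k$.
\end{theorem}

The permitted inert primes are thus $3$ and $7$ for $k=\Q(i)$; they are $2$, $5$, and $11$ for $k=\Q(\sqrt{-3})$; and only $3$ is permitted for every other $k$.

\begin{proof}
We may replace $G_n$ by $\alpha:=2^{1/4}G_n=\mathfrak f(\sqrt{-n})$, where $\mathfrak f$ is Weber's function \cite[\S12]{Cox}. This function has level $48$ and rational Fourier coefficients, so $\alpha\in k^{\ab}$. The function $\mathfrak f^{24}$ has level $2$, and
\begin{equation}\label{weber}
(\alpha^{24}-16)^3=j(\sqrt{-n})\,\alpha^{24}.
\end{equation}
Let $c$ be the conductor of $\Z[\sqrt{-n}]$. An inert prime divides $c$ if and only if it divides $2n$.

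Suppose that $\alpha$ is a sum of sine radicals, and let $p\mid2n$ be inert. By \eqref{weber}, $k(\alpha)$ contains the ring class field of conductor $c$. We combine \eqref{criterion} with \eqref{ring}. If $w=2$, then $p+1$ divides $2(p-1)$, and hence $4$. If $w=4$, then $(p+1)/2$ divides $4(p-1)$, and hence $8$; so $p=3$ or $7$. If $w=6$, then $c$ is even. So either $p=2$, or $p+1$ divides $6(p-1)$, and hence $12$. In all cases $p+1\mid2w$.

Conversely, assume the condition of the theorem, and let $p$ be inert. If $p=2$, then $w=6$ and $T_2$ is trivial. Let $p$ be odd. If $p\nmid n$, then $T_p$ fixes $\alpha^{24}$, since $k(\alpha^{24})/k$ is unramified at $p$. If $p\mid n$, then $T_p$ is contained in the image of $\{\pm1\}\subset k_p^\times$. It again fixes $\alpha^{24}$, by Lemma~\ref{lem:shimura} with $Q=2$.

So $T_p$ acts on $\alpha$ through a character with values in the roots of unity. By \eqref{weber}, $\alpha$ is a unit above $p$. As $T_p$ lies in the inertia group, the values of the character are congruent to $1$ above $p$, so they have $p$-power order. Since $T_p$ has order prime to $p$, the character is trivial. Thus \eqref{Tp} holds.
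\end{proof}

For square-free $n$, the theorem says that $G_n$ is a sum of sine radicals exactly when $n=3$ or $n\not\equiv3\pmod8$. In particular, $G_{11}$ is not one.

As an illustration, $G_{23}=2^{1/4}x$, where $x$ is the real root of $x^3=x+1$ \cite[Chapter~34]{BerndtV}. For $\epsilon=(25+3\sqrt{69})/2$ we have $\epsilon^{1/2}+\epsilon^{-1/2}=\sqrt{27}$, and so $x=(\epsilon^{1/6}+\epsilon^{-1/6})/\sqrt3$. Dirichlet's class number formula for $\Q(\sqrt{69})$ now gives
\[
G_{23}=\frac{2^{1/4}}{\sqrt3}\Bigg\{\prod_{a=1}^{34}\Big(\sin\frac{\pi a}{69}\Big)^{\frac16\left(\frac{a}{69}\right)}
+\prod_{a=1}^{34}\Big(\sin\frac{\pi a}{69}\Big)^{-\frac16\left(\frac{a}{69}\right)}\Bigg\},
\]
where $\big(\frac a{69}\big)$ is the Jacobi symbol.

\section{The values of $\varphi$}\label{sec:theta}

For a positive integer $d$, let
\[
h_d(\tau):=\frac{\varphi(e^{2\pi id\tau})}{\varphi(e^{2\pi i\tau})}.
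\]
This is a modular function of level $4d$ with rational Fourier coefficients. A matrix in $\Gamma_0(4d)$ multiplies it by the value, at the lower right entry, of the Dirichlet character of $\Q(\sqrt d)$. We first show that \eqref{septic} belongs to an infinite family.

\begin{theorem}\label{thm:family}
Let $d$ and $n$ be positive integers such that no prime factor of $2dn$ is inert in $\Q(\sqrt{-n})$. Then $\varphi(e^{-d\pi\sqrt n})/\varphi(e^{-\pi\sqrt n})$ is a sum of sine radicals. In particular, this holds for $d=n$ whenever $n$ is square-free and $n\not\equiv3\pmod8$.
\end{theorem}

\begin{proof}
The quotient is $h_d(\sqrt{-n}/2)$. By Lemma~\ref{lem:shimura}, it generates an abelian extension of $\Q(\sqrt{-n})$ that is unramified outside $2dn$. Hence $e_p=1$ for all inert $p$, and Theorem~\ref{thm:quadratic} applies.
\end{proof}

\begin{theorem}\label{thm:R}
Let $n$ be a positive integer, and let $R_n:=\varphi(e^{-n\pi})/\varphi(e^{-\pi})$. Then $R_n^2$ is a sum of sine radicals if and only if $n$ has no prime factor $p\equiv3\pmod4$ with $p>7$. The number $R_n$ itself is a sum of sine radicals if and only if, in addition, the exponent of $7$ in $n$ is even.
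\end{theorem}

\begin{proof}
We have $R_n=h_n(i/2)$, $k=\Q(i)$, and $w=4$. We test \eqref{Tp} for the primes $p\equiv3\pmod4$. If $p\nmid n$, then $T_p$ fixes $R_n$ by Lemma~\ref{lem:shimura}. The group $T_3$ is trivial.

The group $T_7$ is generated by the Artin symbol of $-1\in k_7^\times$. The matrix $B$ of Lemma~\ref{lem:shimura} is congruent to $-1$ modulo the $7$-part of $4n$, and to $1$ modulo the rest. It multiplies $h_n$ by $-1$ if $7$ ramifies in $\Q(\sqrt n)$, and by $1$ otherwise. Thus $T_7$ always fixes $R_n^2$, and it fixes $R_n$ exactly when the exponent of $7$ in $n$ is even.

It remains to show that $T_p$ does not fix $R_n^2$ when $p>7$ and $p\mid n$. Since $(p+1)/2$ does not divide $4(p-1)$, formula \eqref{ring} shows that $T_p$ does not fix $j(ni)$. So it suffices to prove that every $\sigma\in T_p$ that fixes $R_n^2$ also fixes $j(ni)$.

Let $\vartheta(\tau):=\varphi(e^{\pi i\tau})$. The function $\Phi(\tau):=|\vartheta(\tau)|^4\operatorname{Im}\tau$ is invariant under $\Gamma(2)$ and under $\tau\mapsto-1/\tau$. We apply Lemma~\ref{lem:shimura}, with $\tau=i$ and $Q=2n$, to the functions $j(\tau/n)$ and
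\[
h(\tau):=\frac{\vartheta^8(\tau/n)}{\vartheta^8(\tau)},\qquad\text{for which}\qquad
h(i)=n^4R_n^8,\qquad |h(\tau)|=n^2\,\frac{\Phi^2(\tau/n)}{\Phi^2(\tau)}.
\]
Since $p$ is odd, the matrix $B$ attached to $\sigma$ lies in $\Gamma(2)$. Put $z:=(Bi)/n$. Then $j(z)=\sigma(j(ni))$, and the equality $h(Bi)=h(i)$ gives
\begin{equation}\label{large}
\Phi(z)=\Phi(i/n)=\Phi(ni)>n.
\end{equation}

Let $z'$ be the point of the standard fundamental domain that is equivalent to $z$ under $\mathrm{SL}_2(\Z)$, and let $y:=\operatorname{Im}z'\ge\sqrt3/2$. Then $\Phi(z)=y\,|\theta(z')|^4$, where $\theta$ is one of the three Jacobi theta constants. Each of them is at most $\varphi(e^{-\pi y})$ in absolute value at $z'$, and $\varphi^4(e^{-\pi\sqrt3/2})<2$. So \eqref{large} gives $y>n/2$.

On the other hand, $j(z')$ is a conjugate of $j(ni)$. Hence $z'$ is the root of a reduced primitive quadratic form of discriminant $-4n^2$, and $y=n/a$, where $a$ is the first coefficient of the form. It follows that $a=1$ and $z'=ni$. Thus $\sigma$ fixes $j(ni)$.
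\end{proof}

The values $n=3,5,7,9,13,21,27,35,45,49,63$ mentioned in the introduction all satisfy the first condition of Theorem~\ref{thm:R}. For each of them, the nested radical for $R_n^2$ can therefore be rewritten with a single layer of radicals over sines. The least $n$ for which this is impossible is $11$.

\end{document}
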